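# Causality without a complete state space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schenone (2018) characterizes when a decision maker's choices over policies and bets are represented by a directed acyclic graph. His theorem excludes hidden common causes and null states. We allow both. For every graph, three axioms characterize a hidden-variable representation of the decision maker's beliefs under trembling policies or, equivalently, a representation of her exact beliefs by signed mechanisms. We then determine when trembles and signs can be removed. One further axiom removes them if and only if any two variables with a hidden common cause have parent sets ordered by inclusion. For general graphs, no axioms that each involve a bounded number of policies can do so, even with three variables. The method also proves, for distributions with full support, the conjecture of Becsi and Hoban (2026) that signed hidden-variable models generate the nested Markov model.

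## 1 Introduction

An economist, Dana, is asked to evaluate a job training program. She holds two views:

1. Requiring a worker to attend raises the worker's expected wage.
2. A worker who attends by choice can expect a higher wage than one who is required to attend.

Dana attributes the second to some trait that affects both attendance and wages. She cannot say what the trait is, so she can neither bet on it nor control it.

Schenone (2018) extends the framework of Savage (1972) so that both views become statements about choice. His decision maker (DM) picks a policy, which fixes some variables, and a bet on the others. His Theorem 1 gives axioms under which her beliefs are represented by the directed acyclic graph (DAG) of her revealed causes. One more axiom yields the model of Pearl (1995).

Dana is not covered. Schenone's *complete state space* axiom says that, with everything else fixed, observing a cause is the same as setting it. Her second view denies this. To comply, she would have to add the unknown trait to her state space and evaluate policies that set it. We drop this axiom, together with the assumption that no state is null.

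**Representations.** We call two variables *confounded* when observing and setting one of them lead to different bets on the other. The DM's causal graph then has an arrow for each revealed cause and a hidden parent for each maximal group of pairwise confounded variables.

Theorem 1 applies to every such graph. Three axioms hold if and only if the graph represents the beliefs the DM would have if her policies were carried out with enough random error. Equivalently, it represents her exact beliefs with mechanisms that may take negative values. Every representing graph contains the revealed arrows and confounded pairs.

**When the representation is exact.** One would like the same theorem with neither errors nor negative values. This requires a fourth axiom, which says that controls over different variables are complements. Theorem 2 determines the graphs for which the four axioms suffice. They are exactly the *hierarchical* graphs: whenever two variables share a hidden parent, every parent of one, observed or hidden, is a parent of the other.

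Dana's graph is hierarchical. It stops being so if she adds a voucher that affects wages only through attendance. Theorem 3 shows that for this three-variable graph the gap cannot be closed by further axioms that each involve a bounded number of policies.

Theorems 1–3 concern a single model that serves all policies. Theorem 4 lets the model vary with the policy, as Schenone's Theorem 1 does.

**DAGs in causal inference.** Without hidden variables, the interventional distributions compatible with a DAG are characterized by Pearl (2000) and Bareinboim, Brito and Pearl (2012). With hidden variables, Tian and Pearl (2002) derive the equalities behind our Axioms 2 and 3. Tian, Kang and Pearl (2006) introduce the inequalities in our Axiom 4 and use them to characterize compatibility with *some* graph of unknown structure. For a *given* graph, Kang and Tian (2006) show that these conditions are necessary, and note that they are insufficient for the instrumental variable graph. Theorem 2 identifies all the graphs for which they are sufficient. Sadeghi and Soo (2023) derive Markov properties from axioms on interventions, which is a different question from the existence of a generating model.

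The closest classification is that of Lauand, Bekele and Wolfe (2024). They determine which graphs on three variables allow quantum experiments whose combined observational and interventional data have no classical model. Their classical cases rely on a criterion of Henson, Lal and Pusey (2014). Fritz (2012) studies graphs without arrows, and Evans (2023) studies purely observational data. To our knowledge, Theorem 2 is the first classification for interventional data that covers all graphs and any number of variables. Its counterexamples adapt the box of Popescu and Rohrlich (1994) and arguments of Fritz (2012) and Steudel and Ay (2015). That such boxes force causal links which the data do not display is the theme of Wood and Spekkens (2015).

Signed models are known to generate all no-signalling distributions in Bell experiments (Abramsky and Brandenburger, 2011; Al-Safi and Short, 2013). Becsi and Hoban (2026) conjecture that on any graph they generate the nested Markov model, and prove this for tree-shaped networks without arrows between observed variables. Theorem 4 proves the conjecture for every graph under full support. Our construction is a global counterpart of the dimension theorem of Evans (2018), which also perturbs the uniform distribution along trees of hidden variables.

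**DAGs in economic theory.** Spiegler (2016) uses DAGs to model boundedly rational beliefs, and Ellis and Thysen (2021) identify such DAGs from stochastic choice. Halpern and Piermont (2024) derive structural equations from preferences over interventions. Their DM can make an intervention contingent on the exogenous variables. Ours cannot refer to those variables at all, which is why the existence of a model becomes difficult.

Section 2 presents the model, and Section 3 defines causality and confounding. Sections 4 and 5 contain the representations and the axioms. Section 6 states the results, which are proved in the appendix.

## 2 Model

### 2.1 Notation

**General notation.** The variables are $\mathcal N=\{1,\dots,n\}$. Variable $i$ takes values in a finite set $X_i$ with at least two elements, two of which we label $0$ and $1$. Put $\nu_i=1/|X_i|$, $X_S=\prod_{i\in S}X_i$ and $X=X_{\mathcal N}$. We write $x_{-S}$ for $x_{\mathcal N\setminus S}$, and $S+j$ and $S-j$ for adding and removing an element.

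**Graph-theoretic notation.** A *latent DAG* $G$ consists of:

- a DAG on $\mathcal N$, with parent sets $Pa(i)$;
- a collection $\mathcal F$ of subsets that covers $\mathcal N$, none of which contains another.

Each $F\in\mathcal F$ stands for a hidden variable whose children are the members of $F$. These are the mDAGs of Evans (2016), to which every DAG with hidden nodes can be reduced. Put
$$Pa(S)=\bigcup_{i\in S}Pa(i),\qquad Pa^+(i)=Pa(i)\cup\{F\in\mathcal F:i\in F\}.$$

Two distinct variables are *linked* if some $F$ contains both. The *districts* of $S\subset\mathcal N$ are its connected components under links between members of $S$. A nonempty set is *connected* if it has one district. A *sink* of $S$ is an element of $S\setminus Pa(S)$. Every nonempty set has a sink.

### 2.2 Intervention preferences

The choice domain is Schenone's. A *policy* $p=x_{-S}$ fixes the variables outside $S$ and leaves those in $S$ free. An *act* is a function $f:X_S\to\mathbb R$. The DM's preference $\bar\succ$ over policy–act pairs induces a preference $\succ_p$ over acts for each $p$. An act on a subset of the free variables is regarded as constant in the rest. The act $\mathbb 1_{x_T}f$ pays according to $f$ if $x_T$ occurs, and pays zero otherwise.

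**Assumption 1.** There are a continuous, strictly increasing $u:\mathbb R\to\mathbb R$ and probability distributions $\mu_p$ such that each $\succ_p$ ranks acts by the expectation of $u\circ f$ under $\mu_p$.

Null states are allowed. If there are none under any policy, we say that $\bar\succ$ has *full support*. The beliefs $\mu_p$ are unique, and we collect them in the *table*
$$Q_S(x)=\mu_{x_{-S}}(x_S),\qquad Q_\emptyset=1.$$
Thus $Q_S(x)$ is the DM's probability of reaching the target $x$ when she fixes the variables outside $S$ at their target values.

## 3 Definition of causality and confounding

The first definition is Schenone's.

**Definition 1.** Variable $j\ne i$ is a *cause* of $i$, written $j\in Ca(i)$, if for some $x$ the preferences $\succ_{x_{-i}}$ and $\succ_{x_{-\{i,j\}}}$ disagree on acts on $X_i$.

**Definition 2.** Two distinct variables are *confounded* if they can be labelled $i,j$, with $i\notin Ca(j)$, so that for some $x$ and some acts $f,g$ on $X_i$,
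$$\mathbb 1_{x_j}f\succ_{x_{-\{i,j\}}}\mathbb 1_{x_j}g\qquad\text{but not}\qquad f\succ_{x_{-i}}g .$$

The first comparison observes $j$ and the second sets it. Dana's second view says that attendance and wages are confounded.

## 4 Representations

**Definition 3.** A *signed model* on $G$ consists of independent, finitely valued random variables $(U_F)_{F\in\mathcal F}$ and real functions $\phi_i(x_i\mid x_{Pa(i)},(u_F)_{F\ni i})$, the *mechanisms*, each of which sums to one over $x_i$. It *generates* the functions
$$Q_S(x)=\mathbb E\prod_{i\in S}\phi_i\big(x_i\mid x_{Pa(i)},(U_F)_{F\ni i}\big).\tag{1}$$
It is a *model* if all mechanisms are nonnegative. We say that $G$ *represents* a table, or the preference behind it, if some model on $G$ generates that table. We say that $G$ *represents it with signs* if some signed model does.

For models, (1) is Pearl's formula for interventions with the hidden variables averaged out.

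**Trembles.** Suppose that each variable the DM leaves free is, independently with probability $1-\eta$, set to a uniformly drawn value. Her beliefs become
$$Q^\eta_S(x)=\sum_{T\subset S}\eta^{|T|}\,Q_T(x)\prod_{i\in S\setminus T}(1-\eta)\nu_i .\tag{2}$$
For $\eta>0$ this system is triangular, so $Q^\eta$ determines $Q$.

**Consistent families.** A collection of subsets of $\mathcal N$ is *closed* if, whenever it contains $S$, it contains the districts of $S$ and the sets $S-j$ for all sinks $j$ of $S$. Real functions $Q_S$ on $X$, indexed by a closed collection and with $Q_\emptyset=1$, are *consistent with $G$* if:

- (C1) $Q_S$ depends only on $x_{S\cup Pa(S)}$;
- (C2) $\sum_{x_j}Q_S=Q_{S-j}$ for every sink $j$ of $S$;
- (C3) $Q_S$ is the product of the $Q_D$ over the districts $D$ of $S$.

**Causal graphs.** The next two definitions give the graph that choices reveal and the class of graphs that matters for Theorem 2.

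**Definition 4.** The *causal graph* $G(\bar\succ)$ has $Pa(i)=Ca(i)$, and its collection $\mathcal F$ consists of the maximal sets of pairwise confounded variables.

**Definition 5.** A latent DAG is *hierarchical* if $Pa^+(i)\subset Pa^+(j)$ or $Pa^+(j)\subset Pa^+(i)$ whenever $i$ and $j$ are linked.

| Graph | Hierarchical? |
|---|---|
| Any DAG with no linked pair | Yes |
| A complete DAG with one hidden parent of all variables | Yes |
| $1\to2\to3$, with only $1,3$ linked (front door) | Yes |
| $1\to2\to3$, with only $2,3$ linked (instrument), denoted $G^{IV}$ | No |
| $G^{IV}$ with the extra arrow $1\to3$ | Yes |
| Three variables with a separate hidden parent for each pair | No |

## 5 Axioms

The first axiom is Schenone's Axiom 5. It says that $G(\bar\succ)$ is acyclic.

**Axiom 1 (Existence of primitives).** Every nonempty $S\subset\mathcal N$ contains some $i$ with $Ca(i)\cap S=\emptyset$.

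The next two axioms are stated relative to a latent DAG $G$. When no graph is named, $G=G(\bar\succ)$, so that they refer only to the DM's choices.

**Axiom 2 (Non-causes are jointly irrelevant).** If $j\notin S\cup Pa(S)$, then for all $x$ and all acts $f,g$ on $X_S$,
$$f\succ_{x_{-S}}g\iff f\succ_{x_{-(S+j)}}g .$$

For the causal graph and a singleton $S$, this holds by Definition 1. The axiom adds that a variable which affects no member of a group does not affect the group.

**Axiom 3 (Observation matters only through confounding).** Let $i$ be a sink of $S$, and let $D$ be the district of $S$ that contains $i$. For all $x$ and all acts $f,g$ on $X_i$,
$$\mathbb 1_{x_{S-i}}f\succ_{x_{-S}}\mathbb 1_{x_{S-i}}g\ \Longrightarrow\ \mathbb 1_{x_{D-i}}f\succ_{x_{-D}}\mathbb 1_{x_{D-i}}g .$$

When betting on $i$, the DM does not care whether the variables outside its district were observed or set. The implication runs one way because $x_{S-i}$ may be null.

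**Axiom 4 (Controls are complements).** For all $x$ and $S$,
$$\beta_S(x):=\sum_{T\supset S}(-1)^{|T\setminus S|}\,Q_T(x)\ \ge 0 .$$

This axiom is stated in terms of elicited probabilities. It implies that fixing one more variable at its target makes the target weakly more likely, and that the gain is weakly larger when other variables are fixed too. The inequalities, due to Tian, Kang and Pearl (2006), have the form of the Block–Marschak inequalities of random utility theory.

## 6 Results

**Theorem 1.** *There is $\eta_0\in(0,1)$, depending only on $X$, such that the following are equivalent for every $\bar\succ$ that satisfies Assumption 1:*

1. *Axioms 1–3 hold.*
2. *$G(\bar\succ)$ is acyclic and represents $\bar\succ$ with signs.*
3. *$G(\bar\succ)$ is acyclic and represents $Q^\eta$ for all $\eta\in(0,\eta_0]$.*

*The same equivalence holds with any latent DAG $G$ in place of $G(\bar\succ)$, and with Axioms 2 and 3 relative to $G$ as statement 1. Furthermore, if $G$ represents $\bar\succ$, with or without signs, then every cause is a parent in $G$ and every confounded pair is linked in $G$.*

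So under the axioms, the revealed arrows and confounded pairs form the unique smallest structure that supports such a representation. The next theorem says when signs and trembles are unnecessary.

**Theorem 2.** *Fix $X$ and a latent DAG $G$. Every preference that satisfies Assumption 1 and is represented by $G$ satisfies Axioms 2–4 relative to $G$. Moreover, the following are equivalent:*

1. *$G$ is hierarchical.*
2. *$G$ represents every preference that satisfies Assumption 1 and Axioms 2–4 relative to $G$.*

*If $G$ is not hierarchical, statement 2 fails for a preference with full support whose causes are exactly the parents in $G$ and whose confounded pairs are exactly the linked pairs.*

**Corollary 1.** *Let Assumption 1 hold and let $G(\bar\succ)$ be hierarchical. Then Axioms 1–4 hold if and only if $G(\bar\succ)$ is acyclic and represents $\bar\succ$.*

**The complete state space as a special case.** If no pair is confounded, the causal graph is hierarchical. Axioms 1–3 then give $Q_S=\prod_{i\in S}Q_{\{i\}}$, which implies Axiom 4. This is the truncated factorization that Schenone obtains from his six axioms and full support. Corollary 1 replaces the absence of confounding with a condition on the graph, and Theorem 2 shows that no weaker condition on the graph will do.

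**Causes that choices do not reveal.** Consistency is preserved when arrows and links are added. Hence a DM who satisfies Axioms 1–4 is represented by every hierarchical latent DAG that contains her arrows and links, for instance a complete one. But for each acyclic causal graph that is not hierarchical, some such DM has the following property: *every* graph that represents her contains an arrow or a link that her choices do not reveal.

**Can more axioms help?** Each instance of Axioms 2–4 involves at most $2^n$ policies, however many values the variables take. One might hope that further axioms of this kind would cover all graphs.

**Theorem 3.**

1. *For every $m$ there are sets $X_1,X_2,X_3$ and a full-support preference $\bar\succ$ that satisfies Assumption 1 and Axioms 1–4, has causal graph $G^{IV}$, and is not represented by $G^{IV}$. Yet for any $m$ policies, some full-support preference has the same $\succ_p$ under those policies, has causal graph $G^{IV}$, and is represented by it.*
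2. *Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm decides whether $G^{IV}$ represents a given rational table that satisfies Axioms 2–4 relative to it.*

Consider any system of necessary axioms in which each instance refers only to the causal graph and to choices under at most $m$ policies. The preference in part 1 satisfies every instance, so the system is not sufficient. Part 2 is analogous to the hardness of correlation polytopes (Pitowsky, 1991).

### 6.1 Identification of intervention beliefs

Identification requires neither Axiom 4 nor a hierarchical graph.

**Corollary 2.** *Under Assumption 1, Axioms 2 and 3 hold relative to $G$ if and only if $Q$ satisfies every polynomial identity that holds for all tables represented by $G$.*

After denominators are cleared, each rule of Pearl's calculus for $G$ is such an identity. So is each identification formula derived from those rules. They therefore hold for the DM whenever the denominators are nonzero, even if no model generates her beliefs. For the full table of interventions, the corollary also describes the solution set of the polynomial constraints studied by Kang and Tian (2007).

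### 6.2 Mechanisms that vary with the policy

Schenone's Theorem 1 asks each $\mu_p$ to factorize, without requiring the same mechanisms for all $p$. This representation also extends.

Let $p$ leave the set $V$ free. Say that $\mu_p$ *factorizes recursively* on $G$ if there is a consistent family $(P_S)$ of functions of $x_V$, indexed by the smallest closed collection containing $V$, with $P_V=\mu_p$. Under full support this is the nested Markov property for $G$ with the fixed variables deleted (Evans, 2018; Richardson et al., 2023). With no linked pairs, it is the ordinary factorization in Schenone's theorem.

**Theorem 4.** *Let $G$ be a latent DAG, and let $p=x_{-V}$ be a policy for which $\mu_p$ has full support. Then $\mu_p$ factorizes recursively on $G$ if and only if some signed model on $G$ satisfies (1) for this policy. If $G$ is hierarchical, the signed model can be taken to be a model.*

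For $V=\mathcal N$, the first assertion is Conjecture 1 of Becsi and Hoban (2026), restricted to distributions with full support. Unlike Theorem 1, Theorem 4 takes the graph as given.

## 7 Conclusions

A causal graph can be elicited from a DM who believes in common causes that she cannot describe. Three axioms give a representation on that graph up to trembles, and they justify the usual identification formulas. A fourth gives an exact representation precisely when the graph is hierarchical. Beyond that class, no axioms involving boundedly many policies characterize exact representation in general.

We have retained expected utility, finite state spaces and acyclicity. We have also not determined which other non-hierarchical graphs share the two properties in Theorem 3.

## References

- Abramsky, S. and A. Brandenburger (2011). The sheaf-theoretic structure of non-locality and contextuality. *New J. Phys.* 13.
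- Al-Safi, S. and A. Short (2013). Simulating all nonsignaling correlations via classical or quantum theory with negative probabilities. *Phys. Rev. Lett.* 111.
- Bareinboim, E., C. Brito and J. Pearl (2012). Local characterizations of causal Bayesian networks. In *Graph Structures for Knowledge Representation and Reasoning*. Springer.
- Becsi, P. and M. Hoban (2026). Bounding classical and quantum correlations in Bayesian networks with quasiprobabilities. arXiv:2606.23372.
- Ellis, A. and H. Thysen (2021). Subjective causality in choice. Working paper.
- Evans, R. (2016). Graphs for margins of Bayesian networks. *Scand. J. Statist.* 43.
- Evans, R. (2018). Margins of discrete Bayesian networks. *Ann. Statist.* 46.
- Evans, R. (2023). Latent-free equivalent mDAGs. *Algebraic Statistics* 14.
- Fritz, T. (2012). Beyond Bell's theorem: correlation scenarios. *New J. Phys.* 14.
- Halpern, J. and E. Piermont (2024). Subjective causality. arXiv:2401.10937.
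- Henson, J., R. Lal and M. Pusey (2014). Theory-independent limits on correlations from generalized Bayesian networks. *New J. Phys.* 16.
- Kang, C. and J. Tian (2006). Inequality constraints in causal models with hidden variables. *Proc. UAI*.
- Kang, C. and J. Tian (2007). Polynomial constraints in causal Bayesian networks. *Proc. UAI*.
- Lauand, P., B. Bekele and E. Wolfe (2024). Quantum nonclassicality from causal data fusion. arXiv:2405.19252.
- Lund, C. and M. Yannakakis (1994). On the hardness of approximating minimization problems. *J. ACM* 41.
- Pearl, J. (1995). Causal diagrams for empirical research. *Biometrika* 82.
- Pearl, J. (2000). *Causality*. Cambridge University Press.
- Pitowsky, I. (1991). Correlation polytopes: their geometry and complexity. *Math. Programming* 50.
- Popescu, S. and D. Rohrlich (1994). Quantum nonlocality as an axiom. *Found. Phys.* 24.
- Richardson, T., R. Evans, J. Robins and I. Shpitser (2023). Nested Markov properties for acyclic directed mixed graphs. *Ann. Statist.* 51.
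- Rosset, D., N. Gisin and E. Wolfe (2018). Universal bound on the cardinality of local hidden variables in networks. *Quantum Inf. Comput.* 18.
- Sadeghi, K. and T. Soo (2023). Axiomatization of interventional probability distributions. arXiv:2305.04479.
- Savage, L. (1972). *The Foundations of Statistics*. Dover.
- Schenone, P. (2018). Causality: a decision-theoretic foundation. arXiv preprint.
- Spiegler, R. (2016). Bayesian networks and boundedly rational expectations. *Quart. J. Econ.* 131.
- Steudel, B. and N. Ay (2015). Information-theoretic inference of common ancestors. *Entropy* 17.
- Tian, J., C. Kang and J. Pearl (2006). A characterization of interventional distributions in semi-Markovian causal models. *Proc. AAAI*.
- Tian, J. and J. Pearl (2002). On the testable implications of causal models with hidden variables. *Proc. UAI*.
- Wood, C. and R. Spekkens (2015). The lesson of causal discovery algorithms for quantum correlations. *New J. Phys.* 17.

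## Appendix A: Omitted proofs

### A.1 Preliminary lemmas

**Lemma 1.** *Let $a,b$ be nonnegative vectors on a finite set. The implication*
$$a\cdot(u\circ f-u\circ g)>0\ \Longrightarrow\ b\cdot(u\circ f-u\circ g)>0$$
*holds for all acts $f,g$ if and only if $a=cb$ for some $c\ge0$.*

*Proof.* The vectors $u\circ f-u\circ g$ fill a neighborhood of zero. So the implication says that $\{v:a\cdot v>0\}\subset\{v:b\cdot v>0\}$. Either $a=0$, or both sets are open half-spaces through the origin and must coincide. ∎

**Lemma 2.** *Let Assumption 1 hold.*

*(a) Under Axiom 1, $i$ and $j$ are confounded if and only if $Q_{\{i,j\}}\ne Q_{\{i\}}Q_{\{j\}}$ at some $x$.*

*(b) Axioms 2 and 3 hold relative to $G$ if and only if $Q$ is consistent with $G$.*

*Proof.* (a) By Axiom 1, there is a labelling with $i\notin Ca(j)$. Take any such labelling. By Lemma 1, $\sum_{x_i}Q_{\{i,j\}}=Q_{\{j\}}$, and $Q_{\{j\}}$ does not depend on $x_i$. By Lemma 1 again, the reversal in Definition 2 never occurs if and only if $Q_{\{i,j\}}$, as a function of $x_i$, is always a nonnegative multiple of $Q_{\{i\}}$. Summing over $x_i$ shows that the multiple must be $Q_{\{j\}}$.

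(b) By Lemma 1, Axiom 2 is equivalent to (C2). On the collection of all subsets, (C2) implies (C1), because any $j\notin S\cup Pa(S)$ is a sink of $S+j$. So assume (C1) and (C2).

For $S,i,D,x$ as in Axiom 3, put $a(y)=Q_S(x_{-i},y)$ and $b(y)=Q_D(x_{-i},y)$ for $y\in X_i$. By Lemma 1, the axiom says that $a=cb$ for some $c\ge0$. If (C3) holds, take $c=Q_{S\setminus D}(x)$, which does not depend on $x_i$.

Conversely, assume Axiom 3, and assume (C3) for sets smaller than $S$. Then
$$\sum_y a(y)=Q_{S-i}(x)=Q_{S\setminus D}(x)\,Q_{D-i}(x)=Q_{S\setminus D}(x)\sum_y b(y).$$
Hence $a=Q_{S\setminus D}(x)\,b$, whether or not $b=0$. Together with (C3) for $S\setminus D$, this gives (C3) for $S$. ∎

**Lemma 3.** *(a) The functions generated by a signed model on $G$ are consistent with $G$.*

*(b) $G$ represents $Q$ if and only if there are independent, finitely valued $(U_F)$ and random functions $R_i:X_{Pa(i)}\to X_i$, each determined by $(U_F)_{F\ni i}$, such that*
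$$Q_S(x)=\Pr\big(R_i(x)=x_i\text{ for all }i\in S\big)\quad\text{for all }S,x.\tag{3}$$
*Here $R_i(x)$ means $R_i(x_{Pa(i)})$. In this case Axiom 4 holds.*

*(c) The set of tables represented by $G$ is compact.*

*Proof.* (a) Property (C1) is immediate. If $j$ is a sink of $S$, only the factor $\phi_j$ in (1) involves $x_j$, which gives (C2). Different districts have disjoint sets of hidden parents, which gives (C3).

(b) Given a model, draw each $R_i(z)$ from $\phi_i(\cdot\mid z,(U_F)_{F\ni i})$ using private randomness, and store that randomness in a hidden parent of $i$. Conversely, take $\phi_i=\mathbb 1\{R_i(x)=x_i\}$. By inclusion–exclusion, $\beta_S(x)$ is the probability that $\{i:R_i(x)=x_i\}=S$.

(c) We follow Rosset, Gisin and Wolfe (2018). A table is a point of some $\mathbb R^d$, and it is affine in the law of each $U_F$ separately. By Carathéodory's theorem, each $U_F$ in turn can be given at most $d+1$ values without changing the table. So the represented tables form a continuous image of a compact set. ∎

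### A.2 Proof of Theorem 1

**Lemma 4.** *Every consistent family on a closed collection $\mathcal R$ is generated by a signed model on $G$. If $|Q_S|\le1$ throughout, the mechanisms can be bounded by a constant that depends only on $X$.*

*Proof.* **Step 1: an expansion over connected sets.** A *packing* of $S$ is a collection $\pi$, possibly empty, of disjoint connected subsets of $S$. We construct a function $\kappa_C$ for each connected $C$, and put
$$\tilde Q_S=\sum_{\pi\text{ a packing of }S}\ \prod_{C\in\pi}\kappa_C\prod_{i\in S\setminus\bigcup\pi}\nu_i .\tag{4}$$
Proceed by induction on $|C|$. Let $\hat Q_C$ be the sum (4) for $C$ with the packing $\{C\}$ omitted. Set $\kappa_C=Q_C-\hat Q_C$ if $C\in\mathcal R$, and $\kappa_C=0$ otherwise. Then $\kappa_C$ depends only on $x_{C\cup Pa(C)}$.

We have $\tilde Q_S=Q_S$ for all $S\in\mathcal R$. For connected $S$ this holds by construction. For other $S$ it holds because both sides factor over districts.

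We claim that
$$\sum_{x_j}\kappa_C=0\quad\text{for every sink }j\text{ of }C.\tag{5}$$
Let $C\in\mathcal R$, and assume (5) for smaller sets. In each term of $\hat Q_C$, a block that does not contain $j$ contributes a factor independent of $x_j$. If some block contains $j$, then $j$ is a sink of that smaller block, and the term sums to zero over $x_j$. In the remaining terms the factor $\nu_j$ sums to one, leaving $\tilde Q_{C-j}$. Hence
$$\sum_{x_j}\hat Q_C=\tilde Q_{C-j}=Q_{C-j}=\sum_{x_j}Q_C,$$
which proves (5).

**Step 2: splitting $\kappa_C$ into local factors.** For each index $t=(C,z)$, with $C$ connected and $z\in X_{C\cup Pa(C)}$, and for each $i\in C$, put
$$g_{t,i}(x)=\mathbb 1\{x_{Pa(i)}=z_{Pa(i)}\}\,\big(\mathbb 1\{x_i=z_i\}-\nu_i\big).$$
This function depends only on $x_i$ and $x_{Pa(i)}$, and it sums to zero over $x_i$. If $i\in C\cap Pa(C)$, the factor belonging to a child of $i$ vanishes unless $x_i=z_i$. Therefore
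$$\prod_{i\in C}g_{t,i}(x)=\mathbb 1\{x_{Pa(C)}=z_{Pa(C)}\}\prod_{i\in C\cap Pa(C)}(1-\nu_i)\prod_{i\in C\setminus Pa(C)}\big(\mathbb 1\{x_i=z_i\}-\nu_i\big).$$
For each $t$, multiply one of the $g_{t,i}$ by the constant $\kappa_C(z)\prod_{i\in C\cap Pa(C)}(1-\nu_i)^{-1}$. Now sum over $z$ and expand the last product. By (5), every term that selects a $-\nu_i$ vanishes. This gives
$$\sum_z\prod_{i\in C}g_{(C,z),i}(x)=\kappa_C(x).\tag{6}$$

**Step 3: the hidden variables.** For each $t=(C,z)$, choose a spanning tree of $C$ whose edges are links. Give each edge a uniform random sign, independently across edges and indices. Store the sign in a hidden variable that is a parent of both endpoints. Let $\sigma_{t,i}$ be the product of the signs on the edges at $i$, with an empty product equal to one.

For $T\subset C$, the expectation of $\prod_{i\in T}\sigma_{t,i}$ is one if $T=\emptyset$ or $T=C$. Otherwise it is zero, because some edge has exactly one endpoint in $T$. Define
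$$\phi_i=\nu_i+\sum_{t=(C,z):\ i\in C}\sigma_{t,i}\,g_{t,i}.$$
These are the mechanisms of a signed model on $G$.

In the expansion of $\mathbb E\prod_{i\in S}\phi_i$, each $i\in S$ selects either $\nu_i$ or an index $t$. A term survives only if each selected index $(C,z)$ is selected by all members of $C$. The surviving terms thus correspond to packings of $S$ with one $z$ for each block. By (6), their sum is $\tilde Q_S$.

Finally, if $|Q_S|\le1$, the recursion bounds each $\kappa_C$, and hence each $\phi_i$, in terms of $X$ alone. ∎

*Proof of Theorem 1.* Fix a latent DAG $G$. By Lemmas 2(b), 3(a) and 4, Axioms 2 and 3 hold relative to $G$ if and only if $G$ represents $Q$ with signs.

If the mechanisms $\phi_i$ generate $Q$, then the mechanisms $\eta\phi_i+(1-\eta)\nu_i$ generate $Q^\eta$. For the bounded mechanisms of Lemma 4, these are nonnegative for all $\eta$ up to some $\eta_0$ that depends only on $X$.

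Conversely, suppose that $\phi_i'$ generate $Q^\eta$ for some $\eta>0$. The signed mechanisms $(\phi'_i-(1-\eta)\nu_i)/\eta$ generate a family whose image under (2) is $Q^\eta$. That family is $Q$, because (2) is injective.

This proves the equivalence for $G$. Axiom 1 is acyclicity of $G(\bar\succ)$, so the equivalence for the causal graph follows.

Now let $G$ represent $\bar\succ$ with signs, so that $Q$ is consistent with $G$. If $j\notin Pa(i)$, then (C2) for $\{i,j\}$ gives $j\notin Ca(i)$. In particular, Axiom 1 holds. If $i$ and $j$ are not linked, then (C3) and Lemma 2(a) show that they are not confounded. ∎

*Proof of Corollary 2.* Let $\Phi$ be a polynomial that vanishes on all tables represented by $G$. Under the axioms, $\Phi(Q^\eta)$ is a polynomial in $\eta$ that vanishes on $(0,\eta_0]$. It therefore vanishes at $\eta=1$. Conversely, (C1)–(C3) are polynomial identities that hold for all represented tables, and they imply the axioms. ∎

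### A.3 Proof of Theorem 2

Let $G$ be hierarchical and let $V\subset\mathcal N$. Order $V$ so that $|Pa^+(i)|$ is nondecreasing. Let $C_j$ be the district of $\{i\in V:i\le j\}$ that contains $j$. For $i<j$, the set $C_i$ is either contained in $C_j$ or disjoint from it.

**Lemma 5.** *$Pa^+(i)\subset Pa^+(j)$ for all $i\in C_j$.*

*Proof.* The claim holds for $i=j$. Suppose that it holds for $i$, and that $k\in C_j-j$ shares a hidden parent $F$ with $i$. Then $F\in Pa^+(j)$, so $k$ and $j$ are linked. Their parent sets are therefore ordered by inclusion. Since $|Pa^+(k)|\le|Pa^+(j)|$, the claim holds for $k$. The lemma follows because $C_j$ is connected. ∎

We use two consequences of Lemma 5. First, give each $i$ an independent seed $\xi_i$, stored in one of its hidden parents. Then every function of $(\xi_i)_{i\in C_j}$ is determined by the hidden parents of $j$.

Second, $Pa(C_j)=Pa(j)$. Put
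$$A=C_j\cap Pa(j),\qquad B=(C_j-j)\setminus Pa(j).$$
Then the sinks of $C_j$ are the members of $B+j$, and $C_j\cup Pa(C_j)$ is the disjoint union of $Pa(j)$ and $B+j$.

**Lemma 6.** *If $G$ is hierarchical, and $Q$ is consistent with $G$ and satisfies Axiom 4, then $G$ represents $Q$.*

*Proof.* Take $V=\mathcal N$. We define the $R_j$ in order, each as a function of $(\xi_i)_{i\in C_j}$, so that (3) holds for all $S\subset\{i:i\le j\}$. Suppose this has been done before $j$.

Fix $z\in X_{Pa(j)}$. It determines the argument of $R_i$ for every $i\in C_j$. Define the random element
$$W_z=\Big(\{i\in A:R_i(z)=z_i\},\ (R_i(z))_{i\in B}\Big).$$
For $A'\subset A$, $y_B\in X_B$ and $y_j\in X_j$, define
$$\rho_z(A',y_B,y_j)=\sum_{A'\subset T\subset A}(-1)^{|T\setminus A'|}\,Q_{T\cup B+j}(z,y_B,y_j).$$

Möbius inversion gives $Q_T=\sum_{S\supset T}\beta_S$. Hence $\rho_z(A',y_B,y_j)$ is the sum of $\beta_S(x)$ over the sets $S$ with $S\cap C_j=A'\cup B+j$, where $x$ is any extension of $(z,y_B,y_j)$. By Axiom 4, $\rho_z\ge0$. By (C2), the induction hypothesis and inclusion–exclusion,
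$$\sum_{y_j}\rho_z(A',y_B,y_j)=\sum_{A'\subset T\subset A}(-1)^{|T\setminus A'|}Q_{T\cup B}(z,y_B)=\Pr\big(W_z=(A',y_B)\big).$$
We can therefore use $\xi_j$ to draw $R_j(z)$ conditionally on $W_z$, so that $(W_z,R_j(z))$ has law $\rho_z$. Do this for every $z$. Only finitely many distributions are involved, so $\xi_j$ can be finitely valued.

Let $j\in S\subset C_j$, put $T=S\cap A$, and let $z=x_{Pa(j)}$. Summing over those $y_B$ that agree with $x$ on $S\cap B$, the right side of (3) is
$$\sum_{y_B}\ \sum_{T\subset A'\subset A}\rho_z(A',y_B,x_j)=\sum_{y_B}Q_{T\cup B+j}(z,y_B,x_j)=Q_S(x).$$
The last step applies (C2) to the sinks in $B\setminus S$.

For general $S\subset\{i:i\le j\}$, the functions indexed by $S\cap C_j$ and by $S\setminus C_j$ use disjoint sets of seeds. So the right side of (3) factors into these two parts. The left side factors in the same way by (C3). This completes the induction, and Lemma 3(b) applies. ∎

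For the converse we need a supply of tables that satisfy the axioms. A *box* for $G$ assigns to each $x\in X$ a law $\Pr_x$ for a random element $Y$ of $X$, such that:

- (B1) the law of $Y_S$ depends on $x$ only through $x_{Pa(S)}$;
- (B2) $Y_S$ and $Y_T$ are independent whenever $S$ and $T$ are disjoint and no link joins them.

Its table is $Q_S(x)=\Pr_x(Y_S=x_S)$. Properties (B1) and (B2) give (C1)–(C3). Summing out sinks one at a time shows that each $Q_S$ is a probability distribution in $x_S$. Also, $\beta_S(x)=\Pr_x(\{i:Y_i=x_i\}=S)\ge0$. Taking $u$ to be the identity, a box thus defines a preference that satisfies Assumption 1 and Axioms 2–4 relative to $G$. Every model gives a box, with $Y_i=R_i(x)$.

**Lemma 7.** *If $G$ is not hierarchical, it fails to represent the table of some box for $G$.*

*Proof.* Our boxes take values in $\{0,1\}^n$. Suppose that such a table has a representation (3). Taking singletons $S$ shows that each $R_i(x)$ lies in $\{0,1\}$ almost surely. For $x\in\{0,1\}^n$, the vector $(R_i(x))_i$ is then determined by the events $\{R_i(x)=x_i\}$, whose joint law is determined by the table. So this vector has the law of $Y$ under $\Pr_x$.

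Discard the null values of each $U_F$. Then almost sure identities hold at every point of the product of their ranges.

**Case 1: some set $M$ of pairwise linked variables lies in no member of $\mathcal F$.** Let the $Y_i$ with $i\in M$ all equal one fair bit, and let the other coordinates be zero. This is a box, because two disjoint sets with no link between them cannot both meet $M$.

In a representation, the $R_i(0)$ with $i\in M$ all equal one fair bit $Z$. Each $F$ omits some member of $M$, so $Z$ does not depend on $U_F$. Thus $Z$ is constant, a contradiction.

**Case 2: every set of pairwise linked variables lies in a member of $\mathcal F$.** Then $\mathcal F$ consists of the maximal such sets. Choose linked $i,j$ whose sets $Pa^+(i)$ and $Pa^+(j)$ are not ordered by inclusion. Define a bit $s$ as follows.

- If there is $a\in Pa(i)\setminus Pa(j)$, let $s=\mathbb 1\{x_a=1\}$. We allow $a=j$.
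- Otherwise some $F$ contains $i$ but not $j$. By maximality, $F$ contains some $k$ that is not linked to $j$. Let $s=Y_k$.

Symmetrically, let $t=\mathbb 1\{x_b=1\}$ for some $b\in Pa(j)\setminus Pa(i)$, or else let $t=Y_l$ for some $l\neq i$ that is linked to $j$ but not to $i$. Where defined, $i,j,k,l$ are distinct and $a\ne b$.

Let $Y_i$, and $Y_k$ and $Y_l$ where defined, be independent fair bits. Put
$$Y_j=Y_i\oplus st,$$
where $\oplus$ is addition modulo 2. Let all other coordinates be zero.

If a set does not contain both $i$ and $j$, its coordinates are mutually independent, with a law that does not depend on $x$. If $S$ contains both, then $a,b\in Pa(S)$. This gives (B1). For (B2), the only remaining case is that $i$ and $j$ both lie in $S\cup T$. Being linked, they lie in the same set, say $S$. Then $k,l\notin T$, so $Y_T$ is constant.

Suppose that there is a representation. Below, all coordinates of $x$ other than $x_a$ and $x_b$ are zero.

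*Subcase 2a: $s=x_a$ and $t=x_b$.* The function $R_i$ ignores $x_b$, and $R_j$ ignores $x_a$. So $R_i(s)\oplus R_j(t)=st$ for all four pairs $(s,t)$. Adding the four equations gives $0=1$.

*Subcase 2b: $s=Y_k$ and $t=x_b$, or the symmetric case.* Since $R_i$ ignores $x_b$, we have $R_i\oplus R_j(t)=t\,R_k(t)$ for $t=0,1$. Hence
$$R_k(1)=R_j(0)\oplus R_j(1).$$
The two sides are independent, because $k$ and $j$ have no common hidden parent. So both are constant. But $R_k(1)$ is a fair bit.

*Subcase 2c: $s=Y_k$ and $t=Y_l$.* At $x=0$ we have $R_i\oplus R_j=R_kR_l$, where $R_k$ and $R_l$ are independent fair bits. Group the hidden variables into four blocks:

- $\omega_1$, the parents of $k$ but not $l$;
- $\omega_2$, the parents of $l$ but not $k$;
- $\gamma$, the parents of both;
- $\lambda$, the rest.

No hidden parent of $k$ is a parent of $j$, and no hidden parent of $l$ is a parent of $i$. Fixing a value of $\lambda$, we obtain
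$$R_k(\omega_1,\gamma)\,R_l(\omega_2,\gamma)=h_1(\omega_1)\oplus h_2(\omega_2)$$
for some $\{0,1\}$-valued functions $h_1,h_2$.

For fixed $\gamma$, the left side equals one on a product set. If $h_1$ and $h_2$ are both nonconstant, the right side does not. So one of them is constant, say $h_2$. Then $R_kR_l$ is a function of $\omega_1$, and hence is independent of $R_l$. But the events $\{R_kR_l=1\}$ and $\{R_l=0\}$ are disjoint and both have positive probability, a contradiction. ∎

*Proof of Theorem 2.* Necessity of the axioms follows from Lemmas 2(b) and 3. If $G$ is hierarchical, Lemmas 2(b) and 6 give statement 2. Now let $G$ be non-hierarchical. It remains to perturb the box $Y$ of Lemma 7 so that it has full support and reveals $G$.

Let the $U_F$ be independent uniform signs. For small $\delta>0$, the mechanisms
$$\phi_i=\nu_i+\delta\big(\mathbb 1\{x_i=0\}-\nu_i\big)\Big(\sum_{j\in Pa(i)}\mathbb 1\{x_j=0\}+\sum_{F\ni i}U_F\Big)\tag{7}$$
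are positive. Let $Y'$ and $Q'$ be the box and the table of this model. Each $Q'_{\{i\}}$ depends on every parent of $i$. For linked $i,j$, at $x=0$,
$$Q'_{\{i,j\}}-Q'_{\{i\}}Q'_{\{j\}}=\delta^2(1-\nu_i)(1-\nu_j)\,\#\{F:i,j\in F\}>0 .$$

Draw $Y$ and $Y'$ independently. Replace each $Y_i$ by $Y'_i$ with probability $\varepsilon>0$, independently across $i$. The result is again a box, and its table has full support.

The entries of this table are polynomials in $\varepsilon$, equal to those of $Q'$ at $\varepsilon=1$. So for all but finitely many $\varepsilon$, every parent is a cause and, by Lemma 2(a), every linked pair is confounded. By Theorem 1 there are no other causes or confounded pairs. By Lemma 3(c), $G$ does not represent the table when $\varepsilon$ is small. ∎

Corollary 1 is Theorem 2 applied to $G(\bar\succ)$.

### A.4 Proof of Theorem 3

Let $\Gamma$ be a simple undirected graph with at least two edges, and write each edge as an ordered pair $(v,w)$. Let $X_1$ be its edge set, $X_2$ its vertex set, and $X_3=\{0,1\}$. Fix $\theta\in(0,\tfrac12]$.

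Define a box for $G^{IV}$ as follows. The coordinate $Y_1$ is uniform and independent of the rest. Given $x_1=(v,w)$, draw $(b_v,b_w)$ equal to $(1,0)$, $(0,1)$ or $(0,0)$, with probabilities $\theta$, $\theta$ and $1-2\theta$. Put $Y_2=v$ if $b_v=0$, and $Y_2=w$ otherwise. Put $Y_3=b_{x_2}$ if $x_2\in\{v,w\}$. Otherwise let $Y_3$ be an independent bit with mean $\theta$.

Properties (B1) and (B2) are immediate. The table $Q$ is determined by these facts:

- $Q_{\{2\}}$ is $1-\theta$ at $x_2=v$, is $\theta$ at $x_2=w$, and is zero elsewhere;
- $Q_{\{3\}}=\theta$ when $x_3=1$;
- $Q_{\{2,3\}}=Q_{\{2\}}\,\mathbb 1\{x_3=0\}$;
- $Q_{S+1}=\nu_1Q_S$ for $S\subset\{2,3\}$.

**Lemma 8.** *$G^{IV}$ represents $Q$ if and only if some random independent set $I$ of $\Gamma$ contains each vertex with probability $\theta$.*

*Proof.* Given $I$, let $R_3$ be its indicator. Let $R_2(v,w)=v$ if $v\notin I$, and $R_2(v,w)=w$ otherwise. With an independent uniform $R_1$, this generates $Q$.

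Conversely, given a representation, put $I=\{v:R_3(v)=1\}$. It contains each vertex with probability $\theta$. For each edge $e$, the table forces $R_2(e)$ to be an endpoint of $e$ and forces $R_3(R_2(e))=0$, almost surely. So $I$ is independent. ∎

*Proof of part 1.* Let $\Gamma$ be an odd cycle with more than $m$ vertices, and let $\theta=\frac12$. Every independent set contains fewer than half the vertices. By Lemma 8, $G^{IV}$ does not represent $Q$.

For each vertex $v_0$, we construct a represented table $Q^{v_0}$. Let $I$ be one of the two color classes of the path $\Gamma-v_0$, chosen by a fair coin. Let $R_3$ be the indicator of $I$, and let $R_1$ be uniform and independent. On an edge that avoids $v_0$, let $R_2$ be the endpoint outside $I$. On an edge with endpoints $v_0$ and $w$, let $R_2=w$ if $w\notin I$, and $R_2=v_0$ otherwise.

On every edge, $R_2$ is uniform on the endpoints and lies outside $I$. Every vertex except $v_0$ lies in $I$ with probability $\frac12$. So $Q^{v_0}$ agrees with $Q$ under every policy that does not set variable 2 to $v_0$. Among any $m$ policies, there is a vertex $v_0$ to which none of them sets variable 2.

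To obtain full support and the right causal graph, let $Q'$ be the table of (7) for $G^{IV}$. Its entry $Q'_{\{1\}}$ is uniform. Among tables with uniform $Q_{\{1\}}$, conditions (C1)–(C3) and Axiom 4 are linear. The represented tables among them form a convex set, because variables 2 and 3 can share a coin.

Hence $(1-\varepsilon)Q+\varepsilon Q'$ satisfies Axioms 2–4 relative to $G^{IV}$. Each $(1-\varepsilon)Q^{v_0}+\varepsilon Q'$ is represented, and agrees with it under the same policies as before. As in the proof of Theorem 2, we can choose a small $\varepsilon>0$ for which all these tables have full support and causal graph $G^{IV}$, while the first is not represented. ∎

*Proof of part 2.* Subsets of independent sets are independent. So the condition in Lemma 8 holds if and only if the fractional chromatic number of $\Gamma$ is at most $1/\theta$. The table has size polynomial in that of $\Gamma$. Testing $\theta=1/r$ for $r=2,\dots,|X_2|$ would therefore compute the fractional chromatic number within a factor of two. Lund and Yannakakis (1994) show that, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm approximates it within a constant factor. ∎

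### A.5 Proof of Theorem 4

Suppose that a signed model satisfies (1) for $p$. Hold the variables outside $V$ at their values under $p$. By Lemma 3(a), the generated functions give a recursive factorization. Conversely, given a recursive factorization $(P_S)$, Lemma 4 supplies a signed model.

Now let $G$ be hierarchical. We first show that every $P_S$ is positive, using the formula of Tian and Pearl (2002). The function $P_V$ is positive, and summing out a sink preserves positivity. Suppose that $P_S>0$, and let $D$ be a district of $S$. List $S$ with parents before children, and let $S_r$ be its first $r$ elements. Each $P_{S_r}$ is positive. If the $r$th element lies in $D$, then (C3) gives
$$\frac{P_{S_r}}{P_{S_{r-1}}}=\frac{P_{D\cap S_r}}{P_{D\cap S_{r-1}}}.$$
The product of these ratios is $P_D$, so $P_D>0$.

Use the ordering of $V$ and the sets $C_j$, $B$ from Section A.3. Each district of $V$, and each district of $C_j-j$, equals $C_i$ for its last element $i$. Start from $V$, and alternately pass to districts and delete their last elements, which are sinks. This reaches every $C_j$. By (C3),
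$$\mu_p=\prod_{j\in V}q_j,\qquad q_j=P_{C_j}/P_{C_j-j}.$$
By (C1) and (C2), $q_j$ is a conditional distribution of $x_j$ given $(x_{Pa(j)},x_B)$.

Define the $R_j$ in order. For each $z\in X_{Pa(j)}$, use the seed $\xi_j$ to draw $R_j(z)$ from $q_j\big(\cdot\mid z,(R_i(z))_{i\in B}\big)$. By Lemma 5, $R_j$ is determined by the hidden parents of $j$. Give the variables outside $V$ arbitrary mechanisms.

On the event that $R_i(x)=x_i$ for all earlier $i$, the conditional probability of $R_j(x)=x_j$, given the earlier seeds, is $q_j(x)$. Hence
$$\Pr\big(R_j(x)=x_j\text{ for all }j\in V\big)=\prod_{j\in V}q_j(x)=\mu_p(x_V),$$
so this model satisfies (1) for $p$. ∎
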